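\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\g{\mathfrak g}\def\k{\mathfrak k}\def\p{\mathfrak p}\def\a{\mathfrak a}
\def\h{\mathfrak h}\def\q{\mathfrak q}\def\s{\mathfrak s}\def\z{\mathfrak z}
\def\cc{\mathfrak c}\def\vv{\mathfrak v}
\def\ad{\operatorname{ad}}\def\Ad{\operatorname{Ad}}
\def\la{\langle}\def\ra{\rangle}
\def\head#1{\medskip\noindent{\bf #1}}

\begin{document}

\title[Invariant envelopes of holomorphy]{Invariant envelopes of holomorphy in the complexification of a Riemannian symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
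Let $G/K$ be an irreducible Riemannian symmetric space of the non-compact type and of arbitrary rank. We show that every $G$-invariant domain in $G^\C/K^\C$ has a univalent envelope of holomorphy. The envelope is all of $G^\C/K^\C$, unless the domain lies in one of finitely many copies of the crown $\Xi$ or, in the Hermitian case, of the Kr\"otz--Opdam domains $\Xi^\pm$. This yields the full list of invariant Stein domains in $G^\C/K^\C$. Such results were known in rank one and for subdomains of $\Xi$ and $\Xi^\pm$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G/K$ is an irreducible Riemannian symmetric space of the non-compact type. The group $G$ acts by biholomorphisms on the Stein manifold $X=G^\C/K^\C$. We ask which invariant domains of $X$ are Stein, and what the envelopes of holomorphy of the others are.

The basic invariant Stein domain is the crown $\Xi$ of Akhiezer and Gindikin \cite{AkGi90}. Its invariant Stein subdomains correspond to convex slices \cite{GiKr02}. When $G/K$ is Hermitian, $\Xi$ lies in two larger invariant Stein domains $\Xi^\pm$, due to Kr\"otz and Opdam \cite{KrOp08}, \cite{Kro08}. In the tube case these contain two further domains $S^\pm$. Neeb \cite{Nee99} proved that invariant domains in $S^\pm$ have univalent envelopes, and characterized the Stein ones by convexity. The manifold $X$ has finitely many $G^\C$-equivariant automorphisms. We call the images of a domain under them its {\it copies}.

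In rank one, both questions were answered by Geatti and Iannuzzi \cite{GeIa08}. In higher rank the closest result is also theirs \cite{GeIa16}: an invariant domain in $\Xi^+$ which lies neither in $\Xi$ nor in $S^+$ has envelope $\Xi^+$. Beyond these domains, only partial information seems to be available. Geatti \cite{Gea02} determined which principal orbits can lie in the boundary of an invariant Stein domain. Fels and Huckleberry \cite{FeHu05} showed that $\Xi$ is maximal among invariant Stein domains which are Kobayashi hyperbolic. In the introduction of \cite{GeIa16} it is suggested that, in any rank, all but finitely many invariant Stein domains lie in $\Xi$ or in $S^\pm$. We confirm this, up to copies, and determine the exceptions.

\medskip\noindent{\bf Theorem.} {\sl Let $D$ be any $G$-invariant domain in $G^\C/K^\C$. Then its envelope of holomorphy $\widehat D$ is univalent. Moreover:

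\noindent{\rm (i)} if $G/K$ is not Hermitian and $D$ lies in no copy of $\Xi$, then $\widehat D=G^\C/K^\C$;

\noindent{\rm (ii)} if $G/K$ is Hermitian and $D$ lies in no copy of $\Xi^+$ or $\Xi^-$, then $\widehat D=G^\C/K^\C$.}

\medskip\noindent{\bf Corollary.} {\sl A proper $G$-invariant Stein domain in $G^\C/K^\C$ is contained in a copy of $\Xi$, or is a copy of $\Xi^\pm$ (Hermitian case), or is contained in a copy of $S^\pm$ (tube case).}

\medskip
In particular, for non-Hermitian $G/K$ the only invariant Stein domain strictly larger than the crown is $X$. Both statements follow from a result on arbitrary Stein equivariant Riemann domains $q\colon Y\to X$ (Theorem \ref{RIEMANN}).

There is no abelian slice for the whole of $X$, and the action is not proper, so the method of \cite{GeIa16} does not apply. We use conormal directions instead. A local section of $q$ can fail to extend across a hypersurface only if the conormal annihilates the orbit and the corresponding Levi form of the orbit is semidefinite. We locate such conormals outside a set of real codimension two. This includes the hypersurfaces formed by non-closed orbits. Leaving aside the domains $\Xi$, $\Xi^\pm$, $S^\pm$ and their copies, we deduce that $q$ is a covering over a domain whose envelope is $X$. A theorem of Kerner \cite{Ker61} then shows that the covering is trivial.

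The description of the orbits goes back to Matsuki \cite{Mat97}. Proposition \ref{REGULAR} is a version of Geatti's result on principal orbits (see also \cite{Mie09}), for which we include a proof. The use of Kerner's theorem to control monodromy follows Nemirovski and Shafikov \cite{NeSh05}. The moving balls of Lemma \ref{PATHS} are a standard device in propagation theorems (cf.\ \cite{Bon69}). In the Hermitian case the main theorem of \cite{GeIa16} is one of our ingredients.

Section 2 fixes notation and recalls known results. Section 3 studies the orbits and their Levi forms. Section 4 contains the extension lemmas, and Section 5 the proof of the main theorem.

\section{Preliminaries}

We take $G$ to be a real form of the simply connected group $G^\C$, with simple Lie algebra $\g=\k\oplus\p$. Denote by $\theta$ the Cartan involution, extended complex linearly, by $\sigma$ the conjugation with respect to $\g$, and by $\la\ ,\ \ra$ the Killing form of $\g^\C$. The affine manifold $X$ is simply connected, with base point $x_0$. Let $\a\subset\p$ be maximal abelian, of dimension $r$, with restricted root system $\Delta$ and root spaces $\g^\alpha$. In view of \cite{GeIa08}, {\it we assume $r\ge2$ in Sections 2--4}.

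We need two facts from the classification (\cite{Hel01}, Ch.~X).

\smallskip\noindent
(R1) $G/K$ is Hermitian if and only if $\Delta$ is of type $C_r$ or $BC_r$ and its longest roots have multiplicity one. Here $B_2=C_2$.

\noindent
(R2) If $\Delta$ is of neither type, then it is reduced, and for every long root $\delta$ there is a long root $\beta$ with $\beta(\delta^\vee)=\delta(\beta^\vee)=1$.

\smallskip
Put $\Omega=\{H\in\a: |\alpha(H)|<\pi/2 \text{ for all }\alpha\in\Delta\}$. The crown $\Xi=G\exp i\Omega\cdot x_0$ is Stein, and $[g,H]\mapsto g\exp iH\cdot x_0$ is a diffeomorphism $G\times_K\Ad_K\Omega\to\Xi$ (see \cite{FHW06}). If $\omega\subset\Omega$ is open, convex and Weyl group invariant, then $\Xi_\omega=G\exp i\omega\cdot x_0$ is Stein \cite{GiKr02}. If $H_0\in\a$ and $\alpha(H_0)\in\pi\Z$ for all $\alpha$, then $\exp iH_0$ normalizes $K^\C$. The resulting maps $g\cdot x_0\mapsto g\exp iH_0\cdot x_0$ are the automorphisms which define copies.

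\head{The Hermitian case.}
Here $\Delta$ consists of $\pm2e_j$ and $\pm e_j\pm e_k$, together with $\pm e_j$ in the non-tube case. Let $A_j$ be the basis of $\a$ dual to $e_j$, and let $\g_j\cong\mathfrak{sl}(2,\R)$ be spanned by $A_j$ and $\g^{\pm2e_j}$. One has $\p^\C=\p^+\oplus\p^-$, and $\g_j^\C\cap\p^\C$ is the sum of a line in $\p^+$ and a line in $\p^-$. The projections
$$\pi^\pm\colon X\to M^\pm:=G^\C/K^\C\exp\p^\pm$$
are holomorphic bundles with fibre $\C^n$, where $n=\dim_\C M^\pm$. Together they embed $X$ as a Zariski open subset of $M^+\times M^-$.

The $G$-orbits in $M^\pm$ are as follows \cite{Wol72}. They are labelled $O_{a,b}$, with $a+b\le r$. For $H\in\a$, the point $\pi^\pm(\exp iH\cdot x_0)$ lies in $O_{a,b}$, where $a$ and $b$ count the positive and the negative numbers among the $\cos2e_j(H)$. In Harish-Chandra coordinates, $a$ and $b$ count the singular values smaller and larger than $1$. The closure of $O_{a,b}$ is the union of the $O_{a',b'}$ with $a'\le a$ and $b'\le b$. The orbit is open if $a+b=r$, a hypersurface if $a+b=r-1$, and of higher codimension otherwise. The orbit $O_{r,0}$ is the bounded symmetric domain. The only closed orbit is its Shilov boundary $O_{0,0}$, which has real dimension $n$ exactly in the tube case.

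Let $\mathcal D^\pm\subset M^\pm$ be $O_{r,0}$ in the non-tube case and $O_{r,0}\cup O_{0,r}$ in the tube case. Set
$$\mathcal E^\pm=M^\pm\setminus\overline{\mathcal D^\pm},\qquad B^\pm=(\pi^\pm)^{-1}(\mathcal D^\pm).$$
By the closure relations, $\mathcal E^\pm$ is non-empty and connected. Up to codimension two, the boundary of each component of $\mathcal D^\pm$ is a single hypersurface orbit. This orbit has $\mathcal E^\pm$ on its other side and is dense in that boundary.

With a suitable choice of signs, $\Xi^\pm=(\pi^\pm)^{-1}(O_{r,0})$ (see \cite{Kro08}). In the tube case the non-trivial equivariant automorphism of $X$ exchanges $B^+$ and $B^-$. Thus in all cases the components of $B^+$ and $B^-$ are the copies of $\Xi^\pm$. They are Stein and simply connected. By the unipotent parametrization (\cite{GeIa16}, Prop.~3.6) and a computation in each $\g_j$, the set $\Xi^\pm\cap B^\mp$ is $\Xi$ in the non-tube case and $\Xi\cup S^\pm$ in the tube case. So the components of $B^+\cap B^-$ are the copies of $\Xi$ and $S^\pm$. The main theorem of \cite{GeIa16} therefore gives the following.

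\begin{theorem}[Geatti--Iannuzzi]\label{GI}
Let $B$ be a component of $B^+$ or $B^-$. An invariant domain in $B$ which is not contained in $B^+\cap B^-$ has envelope of holomorphy $B$.
\end{theorem}

\section{Orbits in $G^\C/K^\C$ and their Levi forms}

For $z=g\cdot x_0$ put $\tau_z=\Ad_g\theta\Ad_g^{-1}$, $\k_z=\Ad_g\k^\C$, $\p_z=\Ad_g\p^\C$ and, in the Hermitian case, $\p_z^\pm=\Ad_g\p^\pm$. Define
$$\h_z=\g\cap\k_z,\qquad\q_z=\g\cap\p_z,\qquad\g_z=\h_z\oplus\q_z,\qquad\gamma_z=(\sigma\tau_z)^2.$$
Conjugation by $\sigma$ or $\tau_z$ inverts $\gamma_z$, and the fixed algebra of $\gamma_z$ is $\g_z^\C$. For $T\in\q_z$ one has
\begin{equation}\label{GAMMA}
\gamma_{\exp iT\cdot z}=e^{-4i\ad T}\gamma_z .
\end{equation}
We identify $\lambda\in\p_z$ with the real covector $V\cdot z\mapsto{\rm Im}\la\lambda,V\ra$, where $V\in\g^\C$. Then $\q_z$ is the conormal space of $G\cdot z$. Likewise $\g\cap\p_z^\pm$ is the conormal space of $G\cdot\pi^\pm(z)$. Let $G_z^0$ be the connected isotropy group of $z$.

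\head{Slices.}
Call $z$ {\it semisimple} if $\gamma_z$ is. In that case $\g_z$ is reductive in $\g$. A Cartan subspace of $\q_z$ is a maximal abelian subspace consisting of semisimple elements.

\begin{lemma}[cf.\ \cite{Mat97}]\label{SLICE}
{\rm (i)} Every point can be written as $z=\exp iN\cdot z_s$, with $z_s$ semisimple and $N\in\q_{z_s}$ nilpotent. For each $t>0$ some element of $G^0_{z_s}$ maps $N$ to $tN$, and hence $z$ to $\exp itN\cdot z_s$.

\noindent{\rm (ii)} Let $z$ be semisimple. The map $G\times\q_z\to X$, $(g,T)\mapsto g\exp iT\cdot z$, is a submersion at $(e,0)$. For small $T$ with semisimple part $T_s$, one has $(\exp iT\cdot z)_s=\exp iT_s\cdot z$, and the space $\q$ at this point is the centralizer of $T_s$ in $\q_z$. The Cartan subspaces of $\q_z$ have dimension $r$.
\end{lemma}

\begin{proof}
The unipotent part of $\gamma_z$ is inverted by $\sigma$ and $\tau_z$, so it equals $e^{-4i\ad N}$ with $N\in\q_z$. Now (i) follows from (\ref{GAMMA}) and the Jacobson--Morozov theorem for symmetric pairs.

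In (ii), the map is a submersion because the Killing form is non-degenerate on $\q_z$. The second assertion follows from (\ref{GAMMA}). In particular, a Cartan subspace of $\q_z$ equals $\q_w$ for some point $w$ near $z$. Its dimension is at most $r$. On the other hand, $\dim(\p_w\cap\p_{w'})\ge r$ for $w,w'\in G/K$, hence for all $w,w'\in X$ by Zariski density. Taking for $w'$ the conjugate of $w$ gives $\dim\q_w\ge r$.
\end{proof}

For semisimple $z$ write $\q_z=\z\oplus\s$, where $\z$ is central in $\g_z$ and $\s\subset[\g_z,\g_z]$. The {\it depth} of $z$ is $r-\dim\z$, and the depth of an arbitrary point $z$ is that of $z_s$. Let $X_0$ be the set of points of depth zero. These are semisimple, and we call them {\it regular}. Let $X_1$ be the set of non-semisimple points of depth one, and put $X'=X_0\cup X_1$. All these sets are invariant and semialgebraic.

At a semisimple point of depth one, $\s$ is the $(-1)$-eigenspace of a symmetric pair of rank one, so $\dim\s\ge2$. Its nilpotent elements are its null vectors. A non-null $T\in\s$ is semisimple with centralizer $\R T$ in $\s$. Hence its $G^0_z$-orbit is a component of a level set of $\la\ ,\ \ra$ in $\s$.

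In the slice $\z\oplus\s$, the set $X_0$ therefore corresponds to the non-null vectors of $\s$, and $X_1$ to the non-zero null vectors. So $X_1$ is a real hypersurface, and its conormal at $\exp iN\cdot z_s$ is spanned by $N$. The covector $N$ points to the side where $\la T,T\ra>0$, for $T\in\s$.

Near a semisimple point of depth $d$, the points of depth $d$ correspond to the nilpotent cone of $\s$, which has codimension at least $d$ \cite{KoRa71}. It follows that {\it $X'$ is open and its complement has codimension at least two}.

\head{Positive covectors.}
For $\lambda\in\q_z$ define a Hermitian form on $\k_z$ by
$$L_\lambda(W,W')=i\la[\lambda,W],\sigma W'\ra,\qquad L_\lambda(W):=L_\lambda(W,W).$$
Since $[\lambda,W]\in\p_z$, one has
\begin{equation}\label{KERNEL}
\ker L_\lambda=\{W\in\k_z:[\lambda,W]\in\q_z^\C\}.
\end{equation}
Call a covector at $z$ {\it positive} if it is a non-zero element $\lambda\in\q_z$ with $L_\lambda\ge0$. The positive covectors form a closed invariant subset of the complement of the zero section in $T^*X$.

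For $W\in\k_z$ and $\zeta\in\C$, the element $g(\zeta)=\exp(\zeta\sigma W+\bar\zeta W)$ lies in $G$. Since $\exp\bar\zeta W$ fixes $z$, the Campbell--Hausdorff formula gives
\begin{equation}\label{DISC}
g(\zeta)^{-1}\exp(\zeta\sigma W)\cdot z=\exp\big(\tfrac12|\zeta|^2[\sigma W,W]+O(|\zeta|^3)\big)\cdot z .
\end{equation}
The value of $\lambda$ on $[\sigma W,W]\cdot z$ is $L_\lambda(W)$. In particular, for an invariant hypersurface with conormal $\lambda$, the Levi form on the vector $\sigma W\cdot z$ is $\frac12L_\lambda(W)$.

Let $\lambda,T\in\q_z$ commute and let $W\in\h_z^\C$. At the point $\exp iT\cdot z$ one has
\begin{equation}\label{SINE}
L_\lambda(e^{i\ad T}W)=-i\la e^{2i\ad T}W,\sigma[\lambda,W]\ra=\la\sin(2\ad T)W,\sigma[\lambda,W]\ra .
\end{equation}
Take $z=x_0$ and $W=U+\theta U$ with $U\in\g^\alpha$. One obtains:
\begin{equation}\label{SIGNS}
\begin{gathered}
\text{for }\lambda,H\in\a,\text{ the non-zero signs of }L_\lambda\text{ at }\exp iH\cdot x_0\\
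\text{are those of the numbers }\alpha(\lambda)\sin2\alpha(H),\ \alpha\in\Delta .
\end{gathered}
\end{equation}

\begin{prop}\label{REGULAR}
Let $\lambda$ be a positive covector at a regular point $z$. Then either $z$ lies in a copy of $\Xi$, or $G/K$ is of tube type and $z\in B^+\cap B^-$. Moreover, the elements of $\q_z$ are all hyperbolic or all elliptic.
\end{prop}

\begin{proof}
Write $\cc=\q_z$, $\tau=\tau_z$, $\gamma=\gamma_z$. The roots of $\cc^\C$ in $\g^\C$ form a system isomorphic to $\Delta$. Denote the weight spaces by $\g_\alpha$, including $\g_0$. Then $\tau\g_\alpha=\g_{-\alpha}$ and $\sigma\g_\alpha=\g_{\bar\alpha}$.

Call a root complex if $\bar\alpha\neq\pm\alpha$. For such a root, $\k_z\cap(\g_\alpha+\g_{-\alpha})$ is isotropic for $L_\lambda$. It therefore lies in the kernel, and $\alpha(\lambda)=0$ by (\ref{KERNEL}). The span of the complex roots is stable under their own reflections. It is also stable under the other reflections, which commute with conjugation. As $\Delta$ is irreducible and $\lambda\ne0$, there are no complex roots. Real roots are orthogonal to imaginary ones, so the roots are all real or all imaginary.

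The spaces $\g_\alpha$ with $\alpha(\lambda)\neq0$ generate a non-zero $\tau$-stable ideal, hence all of $\g^\C$. This has the following consequence.

\smallskip
$(*)$ Let $\mathsf D$ be a skew-symmetric, diagonalizable endomorphism of $\g^\C$ which preserves each $\g_\alpha$. Suppose that the eigenvalues of eigenvectors $U_j\in\g_{\alpha_j}$, $j=1,2,3$, add up to zero whenever $\la[U_1,U_2],U_3\ra\ne0$ and some $\alpha_j(\lambda)\neq0$. Then $\mathsf D$ is a derivation.

\smallskip\noindent
Indeed, the $U$ with $[\mathsf D,\ad U]=\ad\mathsf DU$ form a subalgebra containing the generators. Note that $\alpha_1+\alpha_2+\alpha_3=0$ for the triples in $(*)$.

\smallskip
{\it Real roots.} After conjugation by $G$ we have $\cc=\a$. Write $z=g\cdot x_0$. The Cartan subspaces of $\p^\C$ are $K^\C$-conjugate, so we may assume that $g$ normalizes $\a$. Using $N_K(\a)$ we may assume that $g$ preserves a Weyl chamber. Then $g$ lies in $Z_{G^\C}(\a)\subset\exp\a^\C\,K^\C$. Thus, up to $G$, we have $z=\exp iH\cdot x_0$ with $H\in\a$. Regularity means that $2\alpha(H)\notin\pi\Z$ for all roots.

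Let $x_\alpha\in(-\pi,\pi)$ be congruent to $2\alpha(H)$ modulo $2\pi$. By (\ref{SIGNS}), $\alpha(\lambda)x_\alpha\ge0$. Let $\mathsf D$ act by $x_\alpha$ on $\g_\alpha$ and by zero on $\g_0$. In a triple as in $(*)$, one weight is positive on $\lambda$ and one is negative. So two of the eigenvalues have opposite signs, and the sum of the three lies in $(-2\pi,2\pi)\cap2\pi\Z=\{0\}$. Hence $\mathsf D$ is a derivation. It equals $\ad2H'$, where $H'\in\a$ is defined by $2\alpha(H')=x_\alpha$ for simple $\alpha$. Then $H'\in\Omega$ and $\alpha(H-H')\in\pi\Z$ for all roots. So $z$ lies in a copy of $\Xi$.

\smallskip
{\it Imaginary roots.} We may assume $\cc\subset\k$. The Hermitian form $b(U,U')=\la U,\sigma U'\ra$ is negative on $\k^\C$ and positive on $\p^\C$, and $\gamma$ is self-adjoint for it. For $U\in\g_\alpha$ one has $b(\tau U,\tau U)=b(U,\gamma U)$, whence
\begin{equation}\label{IMAG}
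L_\lambda(U+\tau U)=i\alpha(\lambda)\,b(U,(1-\gamma)U).
\end{equation}
If $\alpha(\lambda)\ne0$, this form is non-degenerate on $\g_\alpha$, hence definite. So the eigenvalues $\mu$ of $\gamma$ on $\g_\alpha$ are real, and $b$ is definite on each eigenspace. The map $\sigma\tau$ preserves the eigenspace and multiplies $b(U,U)$ by $\mu$. Thus $\mu>0$.

These root spaces generate $\g^\C$, so the elliptic part of $\gamma$ is trivial. Therefore $\gamma=e^{-4i\ad T}$ with $T\in\cc$, and $z_1=\exp(-iT)\cdot z$ satisfies $\gamma_{z_1}=1$.

Put $y_\alpha=i\alpha(T)$ and $l_\alpha=i\alpha(\lambda)$. By regularity, $y_\alpha\neq0$ for $\alpha\ne0$. By (\ref{IMAG}), $l_\alpha y_\alpha\ge0$ if $\g_\alpha\cap\p^\C\ne0$, and $l_\alpha y_\alpha\le0$ if $\g_\alpha\cap\k^\C\neq0$. Let $\mathsf D$ be zero on $\k^\C$, and let it act by ${\rm sign}\,y_\alpha\in\{0,\pm1\}$ on $\g_\alpha\cap\p^\C$.

To check $(*)$, it suffices to take $U_1,U_2\in\p^\C$ and $U_3\in\k^\C$. If the eigenvalues do not add up to zero, then, up to an overall sign, $y_{\alpha_1},y_{\alpha_2}\ge0\ge y_{\alpha_3}$. All three $l_{\alpha_j}$ then have the same weak sign. Their sum is zero, so they all vanish. Thus $\mathsf D$ is a non-zero derivation vanishing on $\k$. It follows that $G/K$ is Hermitian and $\mathsf D=i\ad Z$, with $Z$ central in $\k$.

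In particular, $\mathsf D$ has no kernel on $\p^\C$. So $\cc$ has zero centralizer in $\p$, and $\k$ is the only maximal compact subalgebra containing $\cc$. The automorphism $\tau_{z_1}$ of $\g$ is $-1$ on $\cc$. Hence it preserves $\k$ and reverses $\mathsf D$. Thus $\tau_{z_1}Z=-Z$, and $Z\in\cc$.

Write $\tau_{z_1}=e^{\pi\ad Z_1}$, where $Z_1$ spans the centre of $\k_{z_1}$ and acts by $\pm i$ on $\p^\pm_{z_1}$. Then $\sigma Z_1=\pm Z_1$. If $\sigma Z_1=Z_1$, then $Z_1$ is elliptic and spans the centre of the $\theta$-stable algebra $\h_{z_1}$. So $Z_1\in\k$, contradicting $\tau_{z_1}Z=-Z$. Therefore $\sigma Z_1=-Z_1$, and the parabolic subalgebras $\k_{z_1}\oplus\p^\pm_{z_1}$ are real. The orbits of $\pi^\pm(z_1)$ are then compact of real dimension $n$. Thus $G/K$ is of tube type and $\pi^\pm(z_1)\in O_{0,0}$. In Harish-Chandra coordinates $\exp iZ$ is a real dilation different from the identity. Hence $\exp iZ\cdot z_1\in B^+\cap B^-$.

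Finally, let $T'$ lie on the segment from $T$ to $Z$. For the roots occurring in $\p^\C$, the number $i\alpha(T')$ has the sign of $y_\alpha$. So the centralizer of $T'$ in $\g$ lies in $\k$. By (\ref{GAMMA}), the space $\q$ at $\exp iT'\cdot z_1$ contains no non-zero nilpotent element. Thus $\pi^\pm(\exp iT'\cdot z_1)$ stays in open orbits along the segment, and $z\in B^+\cap B^-$.
\end{proof}

\head{The hypersurface $X_1$.}

\begin{prop}\label{WALL}
Let $z=\exp iN\cdot z_s\in X_1$, and let $C=\{\lambda\in\s:L_\lambda\ge0\text{ at }z_s\}$.

\noindent{\rm (i)} $C$ is a closed, convex, $G^0_{z_s}$-invariant cone containing no line. If $\varepsilon N$ is positive at $z$, where $\varepsilon=\pm1$, then $\varepsilon N\in C$.

\noindent Assume now that $N$ or $-N$ is positive at $z$.

\noindent{\rm (ii)} If $G/K$ is not Hermitian, then $z_s$ lies in the boundary of a copy of $\Xi$.

\noindent{\rm (iii)} If $G/K$ is Hermitian, then $z\in B^+\cap B^-$ or $N\in\p_z^+\cup\p_z^-$.
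\end{prop}

\begin{proof}
Let $\vv$ be the orthogonal complement of $\g_{z_s}^\C$ in $\g^\C$, and put $\vv_\k=\vv\cap\k_{z_s}$ and $\vv_\p=\vv\cap\p_{z_s}$. Each of these two spaces meets its conjugate trivially. So both have half the dimension of $\vv$, and $\vv=\vv_\k\oplus\sigma\vv_\k$. By (\ref{KERNEL}), for $\lambda\in\s$ the kernel of $L_\lambda$ at $z_s$ is the sum of $\h_{z_s}^\C$ and the centralizer of $\lambda$ in $\vv_\k$.

(i) Suppose $L_\lambda=0$ with $\lambda\ne0$. Then $\lambda$ centralizes $\vv$. The centralizer of $\vv$ in $\g_{z_s}^\C$ is a $\tau_{z_s}$-stable ideal of $\g^\C$, hence everything. Then $\g_{z_s}=\g$ and $r=1$, which is excluded. So $C$ contains no line. If $\varepsilon N$ is positive at $z$, it is positive at all the points $\exp itN\cdot z_s$, $t>0$, and we let $t\to0$.

For (ii) and (iii) we proceed in three steps.

\smallskip
{\it Step 1. If $C$ contains a non-null vector $T$, then $\s$ is Lorentzian and $z_s$ is a limit of regular points carrying positive covectors.}

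The component through $T$ of its level set lies in $C$, so it does not contain $-T$. Hence $T^\perp\subset\s$ is definite, of sign $\eta$ opposite to that of $\la T,T\ra$. For small $t\ne0$ the point $\exp itT\cdot z_s$ is regular. Its isotropy algebra in $\g^\C$ is the $L_T$-orthogonal sum of $e^{it\ad T}\h_{z_s}^\C$ and $e^{it\ad T}\vv_\k$. On the first summand, (\ref{SINE}) gives
$$2t\la[T,W],\sigma[T,W]\ra+O(|t|^3\|[T,W]\|^2),$$
which is non-negative for small $\eta t>0$. On the second summand $L_T\ge0$ for $t=0$. By (\ref{KERNEL}) its kernel there is the centralizer of $T$, whose dimension does not depend on $t$. So $L_T\ge0$ there for small $t$.

\smallskip
{\it Step 2. The case $\dim\s\ge3$.}

We claim that every non-zero invariant convex cone in $\s$ without lines contains a non-null vector. Otherwise its span is an invariant totally isotropic subspace, and $\s^\C$ is reducible. Among the complex symmetric pairs of rank one this happens only for $(\mathfrak{sl}_{m+1},\mathfrak{gl}_m)$, where $\s^\C=\C^m\oplus(\C^m)^*$. The span is then a real form of one summand, on which $\h_{z_s}$ acts as $\mathfrak{gl}(m,\R)$. Since $m\ge2$, there is no such cone in it. This proves the claim.

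So Step 1 applies to $C$. In the non-Hermitian case, Proposition \ref{REGULAR} puts $z_s$ in the closure of a copy of $\Xi$. It is not in the copy itself, since $\q_w$ has no non-zero null vectors for $w\in\Xi$.

In the Hermitian case, $z_s$ lies in the closure of $B^+\cap B^-$. The space $\g\cap\p^\pm_{z_s}$ is an invariant totally isotropic subspace of the Lorentzian space $\s$. So it is at most a line, and by the claim it is zero. Thus $\pi^\pm(z_s)$ lie in open orbits. It follows that $z_s$, and with it $z$, lies in $B^+\cap B^-$.

\smallskip
{\it Step 3. The case $\dim\s=2$.}

Let $E=\varepsilon N\in C$. Complete it to a standard $\mathfrak{sl}_2$-triple $E,F,H_0=[E,F]$, with $\s=\R E\oplus\R F$. Denote the weight spaces of $\ad H_0$ by upper indices. The form $L_E$ pairs $\vv_\k^j$ with $\vv_\k^{-2-j}$. For $j\ne-1$ the space $\vv_\k^j$ is thus isotropic, so it lies in the kernel. Hence $E$ centralizes $\vv^j=\vv_\k^j\oplus\sigma\vv_\k^j$ for $j\ne-1$. Therefore $\vv$ is a sum of $\mathfrak{sl}_2$-modules of dimension one and two, and $L_E$ is positive definite on $\vv_\k^{-1}$.

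Consider the roots of the Cartan subspace $\z\oplus\R(E+F)$. The element $E+F$ is the coroot of a root $\delta$ of multiplicity one, which vanishes on $\z$. Every root $\alpha\ne\pm\delta$ satisfies $|\alpha(\delta^\vee)|\le1$. So $\delta$ has maximal length. If $G/K$ is Hermitian, the triple is therefore conjugate to some $\g_j^\C$, compatibly with the involutions. Its null lines $\C E$ and $\C F$ then lie in $\p^+_{z_s}\cup\p^-_{z_s}$. This proves (iii).

Otherwise (R2) applies, by (R1). For $H\in\z$, the operator $(\ad H)^2$ preserves $\vv_\k^{-1}$ and is self-adjoint for $L_E$. So its eigenvalues on $\vv_\k^{-1}$, and hence on $\vv^{-1}\oplus\vv^1$, are real. Thus every root $\alpha$ with $\alpha(\delta^\vee)=1$ is real or imaginary on $\z$. It is non-zero on $\z$, because $\Delta$ is reduced.

Let $\beta$ be the long root given by (R2). If $\alpha$ and $\beta$ were of different types on $\z$, then $\alpha-\delta/2$ and $\beta-\delta/2$ would be orthogonal. This would give $\alpha(\beta^\vee)=1/2$, which is impossible. So, for generic $H\in\z$, all eigenvalues of $(\ad H)^2$ on $\vv_\k^{-1}$ have the same sign $\kappa=\pm1$.

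The map $W\mapsto[E,[H,W]]$ is a bijection $\vv_\k^{-1}\to\vv_\k^1$, and
$$L_F([E,[H,W]])=i\la[H,W],[E,[H,\sigma W]]\ra=L_E((\ad H)^2W,W).$$
The other weight spaces lie in the kernel of $L_F$. Hence $\kappa F\in C$, and $E+\kappa F$ is a non-null vector in $C$. Now (ii) follows from Step 1 as before.
\end{proof}

\head{The boundary of the crown.}
Assume that $G/K$ is not Hermitian. Fix a positive system, with highest root $\delta$. Let $\Omega^+$ be the set of strictly dominant $H\in\a$ with $\delta(H)<\pi/2$, and $\Phi$ the set of those with $\delta(H)=\pi/2$. Then $\Xi\cap X_0=G\exp i\Omega^+\cdot x_0$. For $H\in\Phi$ the point $z_H=\exp iH\cdot x_0$ is semisimple of depth one, with
$$\z=\ker\delta,\qquad\s=\R\delta^\vee\oplus\{U+\theta U:U\in\g^\delta\}.$$
The space $\s$ is Lorentzian. We call $T\in\s$ timelike if $\la T,T\ra>0$, and we declare $\delta^\vee$ to point forward.

\begin{lemma}\label{BOUNDARY}
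{\rm (i)} The set $\partial\Xi$ contains no regular points. Its semisimple points of depth one are the $G$-conjugates of the $z_H$, $H\in\Phi$.

\noindent{\rm (ii)} Let $T\in\q_{z_H}$ be small, with non-null component in $\s$. If this component is backward timelike, then $\exp iT\cdot z_H\in\Xi$. Otherwise this point carries no positive covector, and it lies in no copy of $\Xi$.

\noindent{\rm (iii)} If $N\in\s$ is a backward null vector, then $N$ is not positive at $\exp iN\cdot z_H$, and $N$ is not positive at $\exp(-iN)\cdot z_H$.

\noindent{\rm (iv)} The hypersurface $\Gamma=\partial\Xi\cap X'$ consists of the $G$-conjugates of the points $\exp iN\cdot z_H$, with $H\in\Phi$ and $N\neq0$ backward null. It is connected.
\end{lemma}

\begin{proof}
(i) Let $z\in\partial\Xi$ be semisimple. After conjugation, $\exp iT\cdot z=\exp iH'\cdot x_0$ for some small $T\in\q_z$ and some $H'\in\Omega^+$. Then $T\in\a$. The points $\exp itT\cdot z$, $0<t\le1$, are regular, so $H=H'-T$ lies in the closure of $\Omega^+$. As $z\notin\Xi$, we have $\delta(H)=\pi/2$. The depth of $z$ is the rank of $\{\alpha:2\alpha(H)\in\pi\Z\}$. It is at least one, and it equals one exactly when $H\in\Phi$.

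(ii) Timelike vectors are conjugate to multiples $t\delta^\vee$. For $t<0$ we obtain a point of $\exp i\Omega^+\cdot x_0$. For $t>0$, by (\ref{SIGNS}), a positive covector would be a non-zero dominant $\lambda$ with $\delta(\lambda)\le0$, and there is none. In the spacelike case the Cartan subspace contains non-zero hyperbolic and elliptic elements, so Proposition \ref{REGULAR} applies. Finally, every regular point of $\Xi$ carries positive covectors, by (\ref{SIGNS}).

(iii) By (\ref{SIGNS}), $\delta^\vee\in C$. So $C$ contains the closed forward cone, and hence no non-zero backward vector. Apply Proposition \ref{WALL}(i).

(iv) The description of $\Gamma$ follows from (i) and (ii). The non-zero backward null vectors form a connected set unless $\dim\g^\delta=1$. In that case take $\beta$ as in (R2). The element $\exp i\pi\beta^\vee\in Z_K(\a)$ fixes $z_H$ and acts by $-1$ on $\g^{\pm\delta}$. So it exchanges the two backward rays.
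\end{proof}

\head{The hypersurface orbits in $M^\pm$.}

\begin{lemma}\label{HERMWALL}
Let $G/K$ be Hermitian and $a+b=r-1$. The Levi form of the hypersurface $(\pi^\pm)^{-1}(O_{a,b})$ is nowhere zero. It is indefinite unless the hypersurface lies in $\partial B^\pm$.
\end{lemma}

\begin{proof}
The hypersurface is the preimage of an orbit, so its Levi signature is constant. We compute at $z=\exp iH\cdot x_0$, where $2e_1(H)=\pi/2$. Here $\q_z\cap\g_1$ is the Lorentzian plane spanned by $A_1$ and $\k\cap\g_1$. Its null lines lie in $\p_z^+$ and $\p_z^-$. So the conormal is a vector $\lambda$ with $\lambda-\theta\lambda=2A_1$.

The map $\sigma\theta$ preserves $\k_z$, and $L_{-\theta\lambda}(\sigma\theta W)=L_\lambda(W)$. Thus, if $L_\lambda$ is semidefinite or zero, so is $L_{A_1}$. By (\ref{SIGNS}), the signs of $L_{A_1}$ are those of $\cos2e_j(H)$ for $j\ge2$, together with $+$ in the non-tube case. So $L_{A_1}\ne0$. It is semidefinite only if $b=0$ or, in the tube case, $a=0$.
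\end{proof}

\section{Equivariant Riemann domains over $G^\C/K^\C$}

In this section $q\colon Y\to X$ is a {\it Stein equivariant Riemann domain}. This means that $Y$ is a connected Stein $G$-manifold and $q$ is an equivariant local biholomorphism. The envelope of holomorphy of an invariant domain is an example \cite{Ros63}.

A {\it section} is a holomorphic map $s$ from an open subset of $X$ to $Y$ with $q\circ s=Id$. Since $Y$ embeds as a closed submanifold of a complex vector space, sections extend whenever all holomorphic functions do. A {\it sheet} over a domain $O$ is a component of $q^{-1}(O)$ on which $q$ is a covering of $O$. We say that $q$ is a {\it covering over} an open set if all components of its preimage are sheets. The preimage may be empty.

\head{Removable sets and Kerner's theorem.}

\begin{lemma}\label{CORNER}
{\rm (i)} Let $u,v$ be smooth real functions on a neighbourhood $\mathcal U$ of $z$. Assume that they vanish at $z$ and that $du(z),dv(z)$ are linearly independent elements of $\q_z$. Then all holomorphic functions on $\mathcal U\setminus\{u\ge0,v\ge0\}$ extend to a fixed neighbourhood of $z$.

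\noindent{\rm (ii)} Holomorphic functions extend locally across every closed, invariant, semialgebraic subset of $X$ of codimension at least two.
\end{lemma}

\begin{proof}
(i) Since $\q_z$ is totally real, $\partial u\wedge\partial v\neq0$ at $z$. Near $z$ the given set contains $\{u+v-c(u-v)^2<0\}$. For large $c$, the Levi form of the boundary of the latter set has a negative eigenvalue at $z$. Apply E.~E.~Levi's extension theorem.

(ii) At smooth points of maximal dimension the conormals lie in $\q_z$, so (i) applies. The remaining points form a set of the same kind, of smaller dimension.
\end{proof}

Kerner's theorem (\cite{Ker61}; see \cite{NeSh05}, Sect.~2.3) states that, for a domain over a Stein manifold, the envelope of holomorphy of the universal covering is the universal covering of the envelope of holomorphy.

\begin{lemma}\label{KERNER}
Let $O\subset O'$ be domains in $X$ such that every holomorphic function on $O$ extends to $O'$. Then every sheet over $O$ is contained in a sheet over $O'$.
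\end{lemma}

\begin{proof}
The universal covering of $O$ maps onto the given sheet. By Kerner's theorem this map extends to a map from the universal covering of $\widehat O$ to $Y$, compatible with the projections to $X$. Also, $O'$ maps to $\widehat O$ over $X$. So every path in $O'$ starting in $O$ lifts to $Y$, from any point of the sheet over its origin.
\end{proof}

\head{The extension lemma.}

\begin{lemma}\label{EXTENSION}
Let $\rho$ be a smooth real function near $z$, with $\rho(z)=0$ and $d\rho(z)\ne0$. If $d\rho(z)$ is not positive, then every section over $\{\rho<0\}$ extends across $z$.
\end{lemma}

\begin{proof}
Let $s$ be the section. Choose $V\in\g^\C$ with $d\rho(V\cdot z)<0$. It suffices to show that $s(\exp tV\cdot z)$ has a cluster point as $t\downarrow0$, since the local inverse of $q$ at that point extends $s$.

If $d\rho(z)\notin\q_z$, take $V\in\g$. By uniqueness of lifts,
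$$s(\exp tV\cdot z)=\exp(t-t_0)V\cdot s(\exp t_0V\cdot z)$$
for $0<t\le t_0$, and this converges.

Otherwise $d\rho(z)=\lambda\in\q_z$, and $L_\lambda(W)<0$ for some $W\in\k_z$. Put $f_t(\zeta)=\exp(\zeta\sigma W)\exp tV\cdot z$. By (\ref{DISC}) there are $c,\epsilon>0$ such that
$$\rho\big(g(\zeta)^{-1}f_t(\zeta)\big)\le-c(|\zeta|^2+t)\qquad\text{for }|\zeta|\le\epsilon,\ 0\le t\le\epsilon.$$
For $t>0$, the map $F_t(\zeta)=g(\zeta)\cdot s(g(\zeta)^{-1}f_t(\zeta))$ is a continuous lift of $f_t$, so it is holomorphic. The boundaries of these discs stay in a compact subset of $Y$. As $Y$ is holomorphically convex, so do their centres $s(\exp tV\cdot z)$.
\end{proof}

\begin{lemma}\label{PATHS}
Let $c\colon[0,1]\to X$ be a smooth path such that $\lambda(\dot c(t))<0$ for all $t$ and all positive covectors $\lambda$ at $c(t)$. Then $c$ lifts to $Y$ from any point over $c(0)$. In particular, $q$ is a covering over any open set without positive covectors.
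\end{lemma}

\begin{proof}
We may work in a chart. Let $b_t$ be the open ball of radius $\epsilon$ about $c(t)$. For small $\epsilon$, by compactness, every positive covector at a point of $\overline{b_t}$ is negative on $\dot c(t)$. We may also assume that there is a section near $\overline{b_0}$ through the given point.

Continue this section along the closed balls $\overline{b_t}$. The set of times up to which this is possible is open. Let $t_0$ be its supremum. The sections for $t<t_0$ close to $t_0$ agree on overlaps and define a section on $b_{t_0}$. Let $z\in\partial b_{t_0}$, with outward conormal $\xi$. If $\xi(\dot c(t_0))<0$, then $z\in b_t$ for $t$ slightly smaller than $t_0$. Otherwise $\xi$ is not positive, and Lemma \ref{EXTENSION} applies. So the section extends to a neighbourhood of $\overline{b_{t_0}}$, and the continuation reaches $t=1$.
\end{proof}

\begin{lemma}\label{CROSS}
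Let $\Gamma$ be a real hypersurface. Suppose that $q$ is a covering over one side of $\Gamma$ near each of its points, and that all local sections over that side extend across $\Gamma$. Then $q^{-1}(\Gamma)\to\Gamma$ is a covering. If this holds for both sides, then $q$ is a covering over a neighbourhood of $\Gamma$.
\end{lemma}

\begin{proof}
Take a small ball cut by $\Gamma$ into two half-balls. Each section over the given half-ball extends to the equator. Every point of $Y$ over the equator lies on exactly one such extension. If the same holds for the other half-ball, the sections over the two halves match in pairs.
\end{proof}

\head{Riemann domains over the crown.}
For envelopes of invariant subdomains of $\Xi$, a different proof of the next result is outlined in \cite{GeIa16}, Rem.~5.3.

\begin{prop}\label{CROWN}
If $q(Y)\subset\Xi$, then $q$ is a biholomorphism onto $\Xi_\omega$, for some convex, Weyl group invariant, open set $\omega\subset\Omega$.
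\end{prop}

\begin{proof}
Define $\Omega^+$ as in Section 3, whether or not $G/K$ is Hermitian. Let $y\in Y$ lie over $\exp iH\cdot x_0$, with $H\in\Omega^+$. By (\ref{SIGNS}), the positive covectors at the points of $\exp i\Omega^+\cdot x_0$ are the non-zero dominant $\lambda\in\a$. There is a small $\epsilon>0$ such that $\la\lambda,H'-H\ra<0$ for all these $\lambda$ and all $H'$ in the ball $\omega_\epsilon\subset\Omega$ of radius $\epsilon$ about $0$.

By Lemma \ref{PATHS}, the segments from $H$ to the points $H'\in\omega_\epsilon\cap\Omega^+$ lift from $y$. Their endpoints depend continuously on $H'$. The $G$-orbits of these endpoints fill a sheet over
$$\Xi_{\omega_\epsilon}\cap X_0\cong G/Z_K(\a)\times(\omega_\epsilon\cap\Omega^+).$$
All points of $\Xi$ are semisimple, so $\Xi\cap X_0=\Xi\cap X'$. By Lemmas \ref{CORNER} and \ref{KERNER}, our sheet lies in a sheet over the contractible domain $\Xi_{\omega_\epsilon}$. Hence the radial path $\exp itH\cdot x_0$ lifts from $y$ all the way to $t=0$.

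The endpoints of the lifted radial paths define a continuous map $q^{-1}(X_0)\to q^{-1}(G/K)$. Its source is connected, being the complement in $Y$ of a set of codimension at least two. Its target is a discrete union of $G$-orbits, each mapped bijectively onto the simply connected space $G/K$. So the image lies in one such orbit. By uniqueness of lifts, $q$ is injective over the dense set $X_0$, and hence everywhere.

Let $\omega=\{H\in\Omega:\exp iH\cdot x_0\in q(Y)\}$. This open set contains the segment from $0$ to each of its regular points, so it is connected. The tube $\a+i\omega$ is a component of the preimage of the Stein domain $q(Y)$ under $Z\mapsto\exp Z\cdot x_0$. By Bochner's tube theorem, $\omega$ is convex.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{RIEMANN}
Assume $r\ge2$, and let $q\colon Y\to X$ be a Stein equivariant Riemann domain. Then one of the following holds.

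\noindent{\rm (a)} $q$ is a biholomorphism onto $X$.

\noindent{\rm (b)} $q$ is a biholomorphism onto a copy of $\Xi_\omega$, with $\omega\subset\Omega$ convex and Weyl group invariant.

\noindent{\rm (c)} $G/K$ is Hermitian and $q$ is a biholomorphism onto a copy of $\Xi^+$ or $\Xi^-$.

\noindent{\rm (d)} $G/K$ is of tube type and $q(Y)$ lies in a copy of $S^+$ or $S^-$.
\end{theorem}

\begin{proof}
As $X$ is simply connected, (a) holds as soon as there is a sheet over $X$.

\medskip\noindent
{\it Case 1. $G/K$ is not Hermitian.} By Proposition \ref{CROWN} we may assume that $q(Y)$ lies in no copy of $\Xi$. We show that $q$ is a covering over $X'$. Then (a) follows from Lemmas \ref{CORNER} and \ref{KERNER}. Note that $Y'=q^{-1}(X')$ is non-empty and connected.

\smallskip
{\it Step 1. Regular points outside the copies of $\Xi$.} These form an open set, by Lemma \ref{BOUNDARY}(i). By Proposition \ref{REGULAR} and Lemma \ref{PATHS}, $q$ is a covering over it.

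\smallskip
{\it Step 2. The copies of $\Xi$ and their boundaries.} It suffices to treat $\Xi$ and $\Gamma=\partial\Xi\cap X'$. By Lemma \ref{BOUNDARY}(ii), Step 1 applies to the outer side of $\Gamma$. At $\exp iN\cdot z_H\in\Gamma$, the outward conormal of that side is $N$, which is not positive by Lemma \ref{BOUNDARY}(iii). By Lemmas \ref{EXTENSION} and \ref{CROSS}, the map $q^{-1}(\Gamma)\to\Gamma$ is a covering.

Let $Y_1$ be a component of $q^{-1}(\Xi)$. It is Stein and invariant, so $q$ maps it biholomorphically onto some $\Xi_\omega$. If $Y_1\cap Y'$ were closed in $Y'$, it would equal $Y'$. Then $q(Y)\subset\Xi$ by Lemma \ref{CORNER}(ii), since $\Xi$ is Stein, contrary to our assumption. So $\overline{Y_1}$ meets $q^{-1}(\Gamma)$.

The intersection is open and closed in $q^{-1}(\Gamma)$. Indeed, each point over $\Gamma$ has a neighbourhood whose part over $\Xi$ is connected. Since $\Gamma$ is connected, the intersection maps onto $\Gamma$. Thus $\Xi_\omega$ contains the inner side of $\Gamma$ near each of its points, and the section $\Xi_\omega\to Y_1$ extends across all of $\Gamma$.

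A backward timelike vector close to a null vector is conjugate to $-t\delta^\vee$, with $t>0$ small. It follows that $\Phi\subset\overline\omega$. The Weyl group translates of $\Phi$ are dense in $\partial\Omega$, so $\omega=\Omega$ by convexity. Hence $q$ is a covering over $\Xi$ and, by Lemma \ref{CROSS}, near $\Gamma$.

\smallskip
{\it Step 3. The remaining points $z=\exp iN\cdot z_s$ of $X_1$.} Step 1 applies to both sides of $X_1$ near $z$. By Lemma \ref{CROSS}, it suffices to extend sections across $z$ from both sides. If neither $N$ nor $-N$ is positive, use Lemma \ref{EXTENSION}.

Otherwise, by Proposition \ref{WALL}(ii) and Lemma \ref{BOUNDARY}, we may assume that $z_s=z_H$ with $H\in\Phi$, and that $N$ is forward. The outward conormal of the timelike side is $-N$, which is not positive by Lemma \ref{BOUNDARY}(iii). It remains to treat the spacelike side.

Choose a complement $\mathfrak l$ of $\h_{z_H}$ in $\g$. Use $\exp V\exp i(H'+T)\cdot z_H$ as a chart, where $V$, $H'$, $T$ range over small balls in $\mathfrak l$, $\z$, $\s$. Let $\mathcal U$ be the domain of this chart, and let $\mathcal U^-$ be the part where $T$ is outside the closed forward cone. The set $\mathcal U^-$ is contractible, and $q$ is a covering over it by Steps 1 and 2.

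The forward cone lies in $\{u\ge0,v\ge0\}$, for two independent linear forms $u,v$ on $\s$. By Lemma \ref{CORNER}(i), all sections over $\mathcal U^-$ extend to a fixed smaller chart $\mathcal U'$ of the same shape. By Lemma \ref{SLICE}(i) we may assume $z\in\mathcal U'$. A local section on the spacelike side of $z$ is the restriction of a section over $\mathcal U^-$. So it extends across $z$. This settles Case 1.

\medskip\noindent
{\it Case 2. $G/K$ is Hermitian.} Consider the invariant open sets
$$R=X\setminus\big(\partial B^+\cup\partial B^-\cup(B^+\cap B^-)\big),\qquad O_1=(\pi^-)^{-1}(\mathcal E^-),$$
and $O_0=O_1\cap(\pi^+)^{-1}(\mathcal E^+)\subset R$. The set $O_0$ is connected, being the complement of a proper analytic subset of $\mathcal E^+\times\mathcal E^-$.

\smallskip
{\it Step 1. $q$ is a covering over $R$.} This holds over $R\cap X_0$, by Proposition \ref{REGULAR} and Lemma \ref{PATHS}. Let $\Theta$ be the union of $X\setminus X'$ and of the preimages under $\pi^\pm$ of the orbits of codimension at least two. Take $z=\exp iN\cdot z_s$ in $(R\cap X_1)\setminus\Theta$. If neither $N$ nor $-N$ is positive, sections extend across $z$ from both sides, by Lemma \ref{EXTENSION}.

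Otherwise Proposition \ref{WALL}(iii) gives, say, $N\in\p_z^+$, and its proof shows that $\dim\s=2$. The points of $X_1$ near $z$ are then conjugate to points $\exp i(H+N)\cdot z_s$ with $H\in\z$. At such a point $w$ one has $N\in\g\cap\p_w^+$, so the orbit of $\pi^+(w)$ is not open. Hence near $z$ the set $X_1$ coincides with a hypersurface $(\pi^+)^{-1}(O_{a,b})$, which does not lie in $\partial B^+$. Its Levi form is indefinite by Lemma \ref{HERMWALL}. So again sections extend from both sides.

By Lemma \ref{CROSS}, $q$ is a covering over $R\setminus\Theta$. By Lemmas \ref{CORNER} and \ref{KERNER}, it is a covering over $R$.

\smallskip
{\it Step 2. If $B$ is a component of $B^+$ or $B^-$, every point of $Y$ over $R\cap B$ lies on a section over $B$.} Each component of $R\cap B$ has envelope $B$, by Theorem \ref{GI}. The claim follows from Step 1, Lemma \ref{KERNER} and the simple connectedness of $B$.

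\smallskip
{\it Step 3. Every holomorphic function on $O_0$ extends to $X$.} We apply Step 2 to the envelope of $O_0$, and extend its canonical section $s$ over $O_0$ to all of $X$.

Let $B$ be a component of $B^+$, and let $\Gamma_B\subset\partial B$ be the preimage of the hypersurface orbit bounding $\pi^+(B)$. By Lemma \ref{HERMWALL} its Levi form is nowhere zero. As $B$ is Stein, sections extend across $\Gamma_B$ from the outer side, by Levi's theorem.

The set $\Gamma_B\cap O_1$ is connected. Indeed, it projects onto a connected orbit, and its fibres are complements of proper analytic subsets of $\mathcal E^-$. So $s$ extends to a neighbourhood of $\Gamma_B\cap O_1$ whose part in $B$ is connected and meets $R$. By Step 2, on this part $s$ agrees with a section over $B$. Doing this for each $B$ and using Lemma \ref{CORNER}(ii), we extend $s$ to $O_1$.

Now repeat the argument for each component $B$ of $B^-$. The hypersurface $\Gamma_B$ is connected, and $s$ is defined on its outer side. Its inner side meets $R$, because $\pi^+(\Gamma_B)$ meets $\mathcal E^+$. Thus $s$ extends to $X$.

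\smallskip
{\it Step 4. Conclusion.} If $q(Y)$ meets $O_0$, there is a sheet over $O_0$ by Step 1. Then (a) holds, by Step 3 and Lemma \ref{KERNER}.

Suppose that $q(Y)$ meets $R$ but not $O_0$. By Step 2 there is a section $s$ over a component $B$ of, say, $B^+$. We claim that $s(B)=Y$, so that (c) holds. Otherwise $s(B)$ has a boundary point $y$, which lies over $\partial B$. Trivialize $\pi^+$ as $\mathcal W\times\C^n$, over a small ball $\mathcal W$ about $\pi^+(q(y))$. The local inverse $s'$ of $q$ at $y$ may be assumed to be defined on $\mathcal W\times b$, for a ball $b\subset\C^n$. It agrees with $s$ on $\mathcal W_0\times b$, for some non-empty open $\mathcal W_0\subset\mathcal W$, and $s$ is defined on $\mathcal W_0\times\C^n$. By Hartogs' theorem on radii of convergence, $s'$ extends to $\mathcal W\times\C^n$. Since $\mathcal W$ meets $\mathcal E^+$, this set meets $O_0$, a contradiction.

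Finally, suppose that $q(Y)$ does not meet $R$. The sets $\partial B^\pm$ lie in the closure of $R$, and $q(Y)$ is open. So $q(Y)$ lies in a component of $B^+\cap B^-$. Then (d) holds, or (b) holds by Proposition \ref{CROWN}.
\end{proof}

\begin{theorem}\label{MAIN}
Let $G/K$ be an irreducible Riemannian symmetric space of the non-compact type, and let $D$ be a $G$-invariant domain in $G^\C/K^\C$. Then $\widehat D$ is univalent. It equals $G^\C/K^\C$ unless $D$ lies in a copy of $\Xi$ or, in the Hermitian case, in a copy of $\Xi^+$ or $\Xi^-$.
\end{theorem}

\begin{proof}
For $r=1$ this follows from the univalence theorem and the list of invariant Stein domains in \cite{GeIa08} (Thms.~7.6 and 6.1). For $r\ge2$ apply Theorem \ref{RIEMANN} to $\widehat D$. Only case (d) needs a comment. There $D$ lies in a copy of $S^\pm\subset\Xi^\pm$, and $\widehat D$ is univalent by Neeb's theorem \cite{Nee99}.
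\end{proof}

Applying Theorem \ref{RIEMANN} to inclusions, and \cite{GeIa08} in rank one, we obtain the classification.

\begin{cor}
The $G$-invariant Stein domains in $G^\C/K^\C$ are exactly the following:

\noindent{\rm (i)} $G^\C/K^\C$ itself;

\noindent{\rm (ii)} the copies of $\Xi_\omega$, with $\omega\subset\Omega$ open, convex and Weyl group invariant;

\noindent{\rm (iii)} in the Hermitian case, the copies of $\Xi^+$ and $\Xi^-$;

\noindent{\rm (iv)} in the tube case, the copies of the invariant Stein subdomains of $S^\pm$, described in \cite{Nee99}.
\end{cor}

\begin{remark}
A holomorphically separable equivariant Riemann domain over $X$ embeds in its envelope of holomorphy \cite{Ros63}. So for $r\ge2$ it is univalent unless it lies over a copy of $S^\pm$. This extends the rank-one univalence theorem of \cite{GeIa08}. The exception is necessary, since $S^+$ admits non-trivial equivariant Stein coverings (\cite{GeIa16}, Rem.~5.4).
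\end{remark}

\end{document}
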